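# A COUPLING PROOF OF THE HALL–KANG EXPANSION OF CLASSIFICATION ERROR

Claude

*Autonomous unpublished manuscript*

It is shown that Hall and Kang's expansion of the excess risk of a kernel-based classifier can be proved without normal approximation and without exponential inequalities. Near a point where the weighted densities cross, the estimated discriminant function is coupled, one summand at a time, with its value at the crossing point. Chebyshev's inequality then reduces excess risk to the expected area of a triangle. One argument covers both the conventional regime and the regime where leading bias terms cancel. It needs only one continuous derivative near the crossing points, and it applies to all bandwidths that satisfy the usual consistency conditions.

## 1. Introduction.

1.1. *Motivation and main results.* Suppose a new datum $x$ is assigned to one of two populations according to the sign of $\hat\Delta(x)$, a kernel estimator of the difference $\Delta(x)$ between the prior-weighted densities. The main result of Hall and Kang (2005), their Theorem 2.1, states that the risk of this rule exceeds the Bayes risk by approximately

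$$\tfrac12\sum_j|\Delta'(y_j)|^{-1}E\{\hat\Delta(y_j)^2\},$$

where the $y_j$ are the zeros of $\Delta$. From this they deduce that the appropriate bandwidth is of size $n^{-1/5}$ in some problems and $n^{-1/9}$ in others. In this note we give a short, elementary proof of the theorem.

The formula has a simple geometric source. Imagine that, near a zero $y$, we had $\Delta(y+t)=at$ and $\hat\Delta(y+t)=at+Z$, with $Z=\hat\Delta(y)$. The two signs would differ for $t$ between $0$ and $-Z/a$. The cost would be the integral of $|at|$ over that interval, which is the area, $Z^2/(2|a|)$, of a triangle. The shape of the distribution of $Z$ plays no part.

As a description of the random curve $\hat\Delta$, this picture can be false. For bandwidths of smaller order than $n^{-1/3}$, which the theorem permits, errors occur across a region much wider than the bandwidth. Then $\hat\Delta(y+t)$ and $\hat\Delta(y)$ are typically computed from different data.

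However, risk depends only on the distribution of $\hat\Delta(x)$ for each separate $x$. We may therefore give $\hat\Delta(y+t)$ and $\hat\Delta(y)$ any joint distribution we please. We choose one under which the two sums share all but a fraction $O(|t|)$, on average, of their nonzero terms. The picture is then accurate enough to yield a proof.

1.2. *Relationship to literature.* Hall and Kang (2005) attribute a version of their expansion for location families to Chanda and Ruymgaart (1989), and related multivariate results to Kharin (1983). For their own proof they refer to a longer manuscript [Hall and Kang (2002)]. We have not had access to these three works, and so our comparisons of method are with the later literature.

Analogous expansions for nearest-neighbor rules are given by Hall, Park and Samworth (2008), Samworth (2012) and Cannings, Berrett and Samworth (2020). For density level sets, see Cadre (2006), Doss and Weng (2018) and Qiao (2020). The established method first discards points outside a shrinking neighborhood of the boundary. It then expands the mean and variance of the estimator uniformly within that neighborhood, applies a Berry–Esseen bound and evaluates a Gaussian integral. Samworth (2012), for example, uses Hoeffding's inequality and the nonuniform Berry–Esseen theorem.

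The closest of these results are those of Qiao (2020), who treats a single sample and a twice-differentiable kernel. His Theorem 3.1 is a pathwise form of the picture in Section 1.1. It holds in probability, and in one dimension it requires $nh^3/\log n\to\infty$. His Theorem 3.2 treats expected loss without that restriction, by way of a Gaussian expression for the risk. For second-order kernels its remainder is $o\{(nh)^{-1}+h^4\}$, which is too large for the regime where bias terms cancel.

The proof below uses no limit theorem and no lower bound on variance. It works on fixed neighborhoods, and it does not expand the bias or variance of $Z$. For this last reason the two regimes need no separate treatment.

The individual tools are classical. Formula (3.1) for excess risk is standard [see Devroye, Györfi and Lugosi (1996), Theorem 2.2]. Markov's inequality is used away from the boundary by Hall, Park and Samworth (2008), among others. Maximal coupling is described by Lindvall (1992), and coupling two sums term by term is familiar from Poisson approximation [Hodges and Le Cam (1960)]. What we believe to be new is the coupling of the estimator with itself, at two locations, as a replacement for normal approximation in this problem.

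1.3. *Summary.* Section 2 states the results and recovers the two sizes of bandwidth. Section 3 gives complete proofs. Hall and Kang's further results, on tails, on the bootstrap and on multiple or multivariate populations, are not considered.

## 2. Excess risk on a compact interval.

2.1. *Kernel-based classifiers.* Let $X_1,\ldots,X_m$ and $Y_1,\ldots,Y_n$ be independent random samples from densities $f$ and $g$. Fix $0<p<1$, and put $q=1-p$ and $\Delta=pf-qg$. Given a kernel $K$ and bandwidths $h_1,h_2$, define

$$\hat\Delta(x)=p\hat f(x)-q\hat g(x)=\frac{p}{mh_1}\sum_{i=1}^mK\Big(\frac{x-X_i}{h_1}\Big)-\frac{q}{nh_2}\sum_{i=1}^nK\Big(\frac{x-Y_i}{h_2}\Big).\tag{2.1}$$

The Bayes rule $\mathcal A_0$ assigns $x$ to $f$ if $\Delta(x)>0$, and to $g$ if $\Delta(x)<0$. The empirical rule $\mathcal A_1$ uses $\hat\Delta$ in place of $\Delta$. Ties may be broken in any measurable way. The risk of a rule $\mathcal A$ on a compact interval $\mathcal I$ is

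$$\mathrm{err}_{\mathcal A}=\int_{\mathcal I}\{pf(x)P(\mathcal A\text{ assigns }x\text{ to }g)+qg(x)P(\mathcal A\text{ assigns }x\text{ to }f)\}\,dx.\tag{2.2}$$

2.2. *Main results.* We regard $m$, $h_1$ and $h_2$ as functions of $n$, and take limits as $n\to\infty$. Our conditions are these:

(2.3) $f$ and $g$ are continuous on an open interval containing $\mathcal I$;

(2.4) the zeros of $\Delta$ in $\mathcal I$ are interior points $y_1,\ldots,y_\nu$, where $\nu\ge1$; near each $y_j$ both $f$ and $g$ are continuously differentiable; and each $\Delta'(y_j)\neq0$;

(2.5) $K$ is a bounded probability density that vanishes outside an interval $[-c,c]$;

(2.6) $h_1\to0$, $h_2\to0$ and $v\equiv(mh_1)^{-1}+(nh_2)^{-1}\to0$.

Define

$$M=\tfrac12\sum_{j=1}^\nu|\Delta'(y_j)|^{-1}E\{\hat\Delta(y_j)^2\}.$$

THEOREM 2.1. *If* (2.3)–(2.6) *hold, then*

$$\mathrm{err}_{\mathcal A_1}-\mathrm{err}_{\mathcal A_0}=M+o(M+v).\tag{2.7}$$

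Since the remainder is expressed through $M$ itself, any cancellation that makes $M$ smaller also sharpens the remainder. Both halves of Hall and Kang's theorem follow in this way. We write $a_n\asymp b_n$ if $a_n/b_n$ stays between two positive constants.

THEOREM 2.2 [Hall and Kang (2005)]. *Assume* (2.3)–(2.5), *that $K$ is symmetric, and that $f$ and $g$ have two continuous derivatives near each $y_j$. Let $m\asymp n$ and $h_1\asymp h_2\asymp h\equiv n^{-\rho}$, where $0<\rho<1$. Then*

$$\mathrm{err}_{\mathcal A_1}-\mathrm{err}_{\mathcal A_0}=M+o\{(nh)^{-1}+h^4\}.\tag{2.8}$$

*Suppose also that $\nu=1$, that $f$ and $g$ have four continuous derivatives near $y_1$, that $f''(y_1)g''(y_1)>0$, and that*

$$h_2/h_1=R^{1/2}+o(h^2),\qquad\text{where }R=\frac{pf''(y_1)}{qg''(y_1)}.\tag{2.9}$$

*Then the remainder in* (2.8) *is $o\{(nh)^{-1}+h^8\}$.*

The original statement asks that $f$ and $g$ be twice continuously differentiable, and bounded away from zero, throughout an open interval containing $\mathcal I$. Hall and Kang remark that the derivatives are needed only near the crossing points. Theorem 2.2 includes both their statement and that refinement.

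2.3. *Implications of Theorems* 2.1 *and* 2.2. To evaluate $M$ we need only the usual pointwise formulae for variance and bias. Put $\kappa=\int K^2$ and $\kappa_k=\int u^kK(u)\,du$. By continuity of $f$ and $g$,

$$\operatorname{var}\hat\Delta(y_j)=\kappa\Big\{\frac{p^2f(y_j)}{mh_1}+\frac{q^2g(y_j)}{nh_2}\Big\}+o(v).\tag{2.10}$$

The bias is $b_j\equiv E\hat\Delta(y_j)=\int K(u)\{pf(y_j-h_1u)-qg(y_j-h_2u)\}\,du$. Under the conditions for (2.8), Taylor expansion and the symmetry of $K$ give

$$b_j=\tfrac12\kappa_2\{h_1^2pf''(y_j)-h_2^2qg''(y_j)\}+o(h^2).\tag{2.11}$$

Under the further conditions in Theorem 2.2 we have $h_2^2=Rh_1^2+o(h^4)$, and so the quantity in braces in (2.11) is $o(h^4)$. Expanding to fourth order, we then obtain

$$b_1=\tfrac1{24}\kappa_4h_1^4\{pf^{(4)}(y_1)-R^2qg^{(4)}(y_1)\}+o(h^4).\tag{2.12}$$

Assume for the rest of this section that $f(y_j)>0$, and hence $g(y_j)>0$, for some $j$. Then $v=O(M)$ by (2.10), and (2.7) says that the ratio of excess risk to $M$ converges to 1. In the setting of Theorem 2.2, excess risk is therefore of exact order $(nh)^{-1}+\sum_jb_j^2$.

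Suppose no $r>0$ solves all the equations $pf''(y_j)=rqg''(y_j)$. This happens if the curvatures have opposite signs at some crossing point, and it is typical when $\nu\ge2$. Since $(h_2/h_1)^2$ stays in a compact subset of $(0,\infty)$, (2.11) gives $\sum_jb_j^2\asymp h^4$. The best exponent is then $\rho=\frac15$, with excess risk of order $n^{-4/5}$.

Suppose instead that the second part of Theorem 2.2 applies, and that the factor in braces in (2.12) is nonzero. Then $b_1^2\asymp h^8$. Among bandwidths satisfying (2.9) the best exponent is $\rho=\frac19$, with excess risk of order $n^{-8/9}$.

## 3. Proofs.

3.1. *Proof of Theorem* 2.1. Let $\pi(x)$ be the probability that $\mathcal A_1$ and $\mathcal A_0$ disagree at $x$. By (2.2),

$$\mathrm{err}_{\mathcal A_1}-\mathrm{err}_{\mathcal A_0}=\int_{\mathcal I}|\Delta(x)|\,\pi(x)\,dx.\tag{3.1}$$

Fix $0<\varepsilon<\frac14$. Choose $0<\delta\le\varepsilon^3$ so small that the intervals $[y_j-2\delta,y_j+2\delta]$ are disjoint and lie in $\mathcal I$, and that on the $j$th of them

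$$|f'-f'(y_j)|\le\varepsilon|\Delta'(y_j)|,\qquad|g'-g'(y_j)|\le\varepsilon|\Delta'(y_j)|.\tag{3.2}$$

Throughout, $n$ is large; in particular, $ch_1,ch_2\le\delta$. The letter $C$ denotes constants that depend only on $f$, $g$, $p$, $K$ and $\mathcal I$. Terms $o(\cdot)$ refer to $n\to\infty$ with $\varepsilon$ and $\delta$ fixed.

*Step* 1: *Points away from the crossings.* For $x\in\mathcal I$, each of the first $m$ summands in (2.1), taken with its coefficient, is bounded by $C/(mh_1)$ and is nonzero with probability at most $Ch_1$. The other $n$ satisfy the analogous bounds. Hence the centered summands $\xi_i$, which are independent, satisfy $|\xi_i|\le Cv$ and $\sum E\xi_i^2\le Cv$. It follows that

$$E\big[\{\hat\Delta(x)-E\hat\Delta(x)\}^4\big]\le3\Big(\sum E\xi_i^2\Big)^2+\sum E\xi_i^4\le Cv^2.\tag{3.3}$$

By (2.3), $E\hat\Delta\to\Delta$ uniformly on $\mathcal I$. On the part of $\mathcal I$ at distance at least $\delta$ from every $y_j$, the function $|\Delta|$ is bounded away from zero. There, (3.3) and Markov's inequality give $\pi(x)=O(v^2)$ uniformly. That part of $\mathcal I$ therefore contributes $o(v)$ to (3.1).

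Now fix one crossing point $y=y_j$, and put $a=\Delta'(y)$ and $Z=\hat\Delta(y)$. Since $EZ\to0$, (3.3) also gives

$$EZ^4\le8(EZ)^4+Cv^2=o(EZ^2+v).\tag{3.4}$$

*Step* 2: *Coupling.* If two distributions $\mu$ and $\mu'$ satisfy $\sup_B|\mu(B)-\mu'(B)|=d$, then they are the marginals of a pair of variables that differ with probability at most $d$. Indeed, the measure $\mu\wedge\mu'$ has mass $1-d$. With probability $1-d$, draw a common value from its normalization; otherwise, draw the two values from the normalizations of $\mu-\mu\wedge\mu'$ and $\mu'-\mu\wedge\mu'$.

Fix $t$ with $0<|t|\le\delta$, and let $\mu$ and $\mu'$ be the distributions of $K\{(y+t-X_1)/h_1\}$ and $K\{(y-X_1)/h_1\}$. If the Borel set $B$ does not contain $0$, then by (2.5) and (3.2),

$$|\mu(B)-\mu'(B)|\le\int_{|u|\le ch_1}|f(y+t-u)-f(y-u)|\,du\le Ch_1|t|.$$

Taking complements extends this bound to every $B$. Thus the two variables can be coupled so as to differ with probability at most $Ch_1|t|$. The same holds for $Y_1$, with $h_2$ in place of $h_1$.

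Take $m$ coupled pairs of the first kind and $n$ of the second, all independent, and form the sum (2.1) from each coordinate. This produces variables $D$ and $Z'$, distributed as $\hat\Delta(y+t)$ and $Z$, respectively. Their difference is a sum of independent terms, and so

$$\operatorname{var}(D-Z')\le m\,\frac{Ch_1|t|}{(mh_1)^2}+n\,\frac{Ch_2|t|}{(nh_2)^2}=Cv|t|.$$

Its mean is

$$E(D-Z')=\int K(u)\big[p\{f(y+t-h_1u)-f(y-h_1u)\}-q\{g(y+t-h_2u)-g(y-h_2u)\}\big]\,du.$$

By (3.2) and the mean value theorem, the quantity in square brackets lies within $\varepsilon|at|$ of $at$ whenever $|u|\le c$. Hence so does $E(D-Z')$, and Chebyshev's inequality gives

$$P\Big(\Big|\frac{D-Z'}{at}-1\Big|\ge2\varepsilon\Big)\le\frac{Cv}{\varepsilon^2|t|}.\tag{3.5}$$

Setting $u=0$ in the square brackets, we see also that

$$|\Delta(y+t)-at|\le\varepsilon|at|.\tag{3.6}$$

*Step* 3: *The triangle.* By (3.6), $\Delta(y+t)$ has the sign of $at$. Therefore, however ties are broken,

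$$P\{D/(at)<0\}\le\pi(y+t)\le P\{D/(at)\le0\}.$$

For $\lambda>0$, put $\pi_\lambda(t)=P\{-Z/(at)>\lambda\}$. Outside the event in (3.5), $D/(at)$ differs from $1+Z'/(at)$ by less than $2\varepsilon$. Hence

$$\pi_{1+2\varepsilon}(t)-\frac{Cv}{\varepsilon^2|t|}\le\pi(y+t)\le\pi_{1-2\varepsilon}(t)+\frac{Cv}{\varepsilon^2|t|}.\tag{3.7}$$

Only marginal distributions appear in (3.7), so it does not matter that the coupling depended on $t$.

Multiply (3.7) by $|at|$ and integrate over $|t|\le\delta$. The error terms contribute at most $Cv\delta/\varepsilon^2\le C\varepsilon v$. For the main terms, note that when $Z\ne0$ the set of $t$ with $-Z/(at)>\lambda$ is an interval of length $|Z|/(\lambda|a|)$ having $0$ as an endpoint. By Fubini's theorem, for fixed $\lambda$,

$$\int_{-\delta}^{\delta}|at|\,\pi_\lambda(t)\,dt=\frac{|a|}2\,E\min\Big(\frac{Z^2}{\lambda^2a^2},\delta^2\Big)=\frac{EZ^2}{2\lambda^2|a|}+o(EZ^2+v).$$

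The last equality follows from (3.4), since $0\le w-\min(w,\delta^2)\le w^2/\delta^2$ for $w\ge0$.

Take $\lambda=1\pm2\varepsilon$, and use (3.6) to replace the weight $|at|$ by $|\Delta(y+t)|$. We obtain

$$\Big|\int_{y-\delta}^{y+\delta}|\Delta(x)|\,\pi(x)\,dx-\frac{EZ^2}{2|a|}\Big|\le\{C\varepsilon+o(1)\}(EZ^2+v).$$

Summing over the crossing points and adding the contribution from Step 1, we find that (3.1) differs from $M$ by at most $\{C\varepsilon+o(1)\}(M+v)$. Since $\varepsilon$ is arbitrary and $C$ does not depend on it, (2.7) follows. □

3.2. *Proof of Theorem* 2.2. Here (2.6) holds, with $v\asymp(nh)^{-1}$, and $E\{\hat\Delta(y_j)^2\}=\operatorname{var}\hat\Delta(y_j)+b_j^2$. By (2.10) and (2.11), $M+v=O\{(nh)^{-1}+h^4\}$. Under the additional assumptions, (2.10) and (2.12) give $M+v=O\{(nh)^{-1}+h^8\}$. Both assertions now follow from (2.7). □

## REFERENCES

CADRE, B. (2006). Kernel estimation of density level sets. *J. Multivariate Anal.* **97** 999–1023.

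CANNINGS, T. I., BERRETT, T. B. and SAMWORTH, R. J. (2020). Local nearest neighbour classification with applications to semi-supervised learning. *Ann. Statist.* **48** 1789–1814.

CHANDA, K. C. and RUYMGAART, F. H. (1989). Asymptotic estimate of probability of misclassification for discriminant rules based on density estimates. *Statist. Probab. Lett.* **8** 81–88.

DEVROYE, L., GYÖRFI, L. and LUGOSI, G. (1996). *A Probabilistic Theory of Pattern Recognition.* Springer, New York.

DOSS, C. R. and WENG, G. (2018). Bandwidth selection for kernel density estimators of multivariate level sets and highest density regions. *Electron. J. Stat.* **12** 4313–4376.

HALL, P. and KANG, K.-H. (2002). Longer manuscript version of Hall and Kang (2005), cited there.

HALL, P. and KANG, K.-H. (2005). Bandwidth choice for nonparametric classification. *Ann. Statist.* **33** 284–306.

HALL, P., PARK, B. U. and SAMWORTH, R. J. (2008). Choice of neighbor order in nearest-neighbor classification. *Ann. Statist.* **36** 2135–2152.

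HODGES, J. L. and LE CAM, L. (1960). The Poisson approximation to the Poisson binomial distribution. *Ann. Math. Statist.* **31** 737–740.

KHARIN, YU. S. (1983). Analysis and optimization of Rosenblatt–Parzen classifier with the aid of asymptotic expansions. *Automat. Remote Control* **44** 72–80.

LINDVALL, T. (1992). *Lectures on the Coupling Method.* Wiley, New York.

QIAO, W. (2020). Asymptotics and optimal bandwidth for nonparametric estimation of density level sets. *Electron. J. Stat.* **14** 302–344.

SAMWORTH, R. J. (2012). Optimal weighted nearest neighbour classifiers. *Ann. Statist.* **40** 2733–2763.
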